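\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bhn}{\widetilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pw}{pw}

\title{\bfseries The asymptotic threshold for packing Hamilton cycles\\ under a bipartite-hole condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(a,k)$ be the smallest minimum degree that forces $k$ edge-disjoint Hamilton cycles in every graph with bipartite-hole-number at most $a$. Hu, Li and Liu determined $f(a,k)$ up to a constant factor. We prove that, as $a+k\to\infty$, it is asymptotically equal to the minimum degree that forces a $2k$-factor. For $a/\log k\to\infty$ this gives an asymptotic formula in terms of Tur\'an numbers of complete bipartite graphs. We deduce that $f(a,k)\sim a$ for $k\le5$, that $f(a,k)\sim2k$ for $a=o(\log k)$, and that the constant in front of $ak/\log k$ lies between $1/8$ and $1/4$. When an $(s,t)$-bipartite hole with $s\ll t\ll sk$ is forbidden, we determine the sharp constant. The proofs combine network flows, rotations and absorption.
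\end{abstract}

\section{Introduction}

By a theorem of Dirac \cite{Dirac}, minimum degree $n/2$ guarantees a Hamilton cycle in a graph of order $n\ge3$. Chv\'atal and Erd\H{o}s \cite{CE} reached the same conclusion when the connectivity is at least the independence number. McDiarmid and Yolov \cite{MY} found a condition that has features of both. An \emph{$(s,t)$-bipartite hole}, or \emph{$(s,t)$-hole}, consists of two disjoint vertex sets of sizes $s$ and $t$ with no edge between them. The \emph{bipartite-hole-number} $\bhn(G)$ is the minimum of $s+t-1$ over all $s,t\ge1$ for which $G$ has no $(s,t)$-hole.

\begin{theorem}[McDiarmid--Yolov \cite{MY}]
For $k\ge1$, every graph $G$ of order at least three with $\delta(G)\ge k\bhn(G)+3(k-1)$ has $k$ edge-disjoint Hamilton cycles.
\end{theorem}

They asked whether this can be improved for $k\ge2$. For $a,k\ge2$, let $f(a,k)$ be the smallest integer $d$ for which $\bhn(G)\le a$ and $\delta(G)\ge d$ force $k$ edge-disjoint Hamilton cycles. Its order of magnitude was found recently.

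\begin{theorem}[Hu--Li--Liu \cite{HLL}]\label{thm:HLL}
$f(a,k)=\Theta\bigl(a+k+ak/\log(k+2)\bigr)$.
\end{theorem}

Hu, Li and Liu asked for the best constant in front of $ak/\log k$, and whether knowing which holes are forbidden gives sharper criteria.

We replace the constant factor in Theorem~\ref{thm:HLL} by $1+o(1)$. The union of $k$ edge-disjoint Hamilton cycles is a \emph{$2k$-factor}, that is, a spanning $2k$-regular subgraph. Let $r(a,k)$ be the smallest $d$ for which $\bhn(G)\le a$ and $\delta(G)\ge d$ force a $2k$-factor, so that $r(a,k)\le f(a,k)$. Put
\[
z(a,k)=\max_{R:\ \bhn(R)\le a}\left(|V(R)|-\frac{e(R)}k\right)
=\max_{\substack{N\ge1\\ s+t=a+1}}\left(N-\frac1k\left(\binom N2-\ex(N,K_{s,t})\right)\right),
\]
where $\ex$ denotes the Tur\'an number. Logarithms are natural, and each $o(1)$ is uniform in all parameters, subject only to the stated limit.

\begin{theorem}\label{thm:main}
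As $a+k\to\infty$,
\[
f(a,k)=(1+o(1))\,r(a,k).
\]
As $a/\log k\to\infty$, we also have $f(a,k)=(1+o(1))\,z(a,k)$.
\end{theorem}

To state explicit bounds, define for $\lambda>0$
\[
h(\lambda)=2+\frac1{2e^\lambda(e^\lambda-1)}.
\]

\begin{theorem}\label{thm:explicit}
As $k\to\infty$,
\[
(1-o(1))\,k\,h\!\left(\frac{4\log k}a\right)\le f(a,k)\le(1+o(1))\,k\,h\!\left(\frac{2\log k}a\right).
\]
In particular, $f(a,k)\sim2k$ if and only if $a=o(\log k)$, and if $a/\log k\to\infty$ then
\[
\left(\frac18-o(1)\right)\frac{ak}{\log k}\le f(a,k)\le\left(\frac14+o(1)\right)\frac{ak}{\log k}.
\]
\end{theorem}

We do not close the gap between $1/8$ and $1/4$. By Theorem~\ref{thm:main}, it is entirely due to the gap between the known bounds on $\ex(N,K_{s,t})$ for $s\approx t$; see Section~\ref{sec:remarks}.

At the other end of the range, five Hamilton cycles require asymptotically the same minimum degree as one.

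\begin{theorem}\label{thm:small}
If $2\le k\le5$, then $f(a,k)=(1+o(1))a$ as $a\to\infty$. If $k\ge14$ and $a$ is sufficiently large, then $f(a,k)\ge1.02a$.
\end{theorem}

The next result answers the second question of Hu, Li and Liu. For $s\le t$, let $f(s,t;k)$ be the smallest minimum degree that forces $k$ edge-disjoint Hamilton cycles in graphs with no $(s,t)$-hole.

\begin{theorem}\label{thm:profile}
Let $1\le s\le t$. As $\Lambda=sk/t\to\infty$,
\[
(1-o(1))\,k\,h\!\left(\frac{\log\Lambda}s+\frac{\log\Lambda}t\right)\le f(s,t;k)\le(1+o(1))\,k\,h\!\left(\frac{\log\Lambda}s\right).
\]
If also $t/s\to\infty$, the two bounds are asymptotically equal.
\end{theorem}

For example, $f(s,t;k)\sim sk/(2\log(sk/t))$ when $\log\Lambda\ll s\ll t\ll sk$.

For bounded $k$, the proof of Theorem~\ref{thm:main} rests on a packing theorem that does not mention holes. Define
\[
\beta_k(G)=\max_{B\subseteq V(G)}\left(|B|-\frac{e(G[B])}k\right).
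\]
This is at least the independence number $\alpha(G)$. The quantity $k|B|-e(G[B])$ was introduced by Favaron \cite{Favaron}; see also Puleo \cite{Puleo}.

\begin{theorem}\label{thm:dense}
Let $k\ge1$ and $\eps>0$, and let $n$ be sufficiently large. Every $n$-vertex graph $G$ with connectivity at least $\eps n$ and $\delta(G)\ge\beta_k(G)+\eps n$ has $k$ edge-disjoint Hamilton cycles.
\end{theorem}

In Dirac graphs, regular factors are known to govern Hamilton packings. This was shown by Christofides, K\"uhn and Osthus \cite{CKO}, K\"uhn, Lapinskas and Osthus \cite{KLO}, Ferber, Krivelevich and Sudakov \cite{FKS}, and in exact form for every large Dirac graph by Choi, Kang and Kim \cite{CKK}. For large $k$ we follow a strategy familiar from \cite{CKO,FKS}: split an almost regular subgraph into nearly spanning pieces and complete them with reserved random edges. Our rotation lemma starts from the double rotations in \cite{MY}. For bounded $k$ we use the reservoir and absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and we avoid short cycles with an acyclic orientation, as in Fulkerson's proof of Dilworth's theorem \cite{Fulkerson}. The lower bounds optimise the construction in \cite{HLL}, where a sparse random graph is joined to a clique.

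\section{Preliminaries}

Graphs are finite and simple unless stated otherwise. We write $e(B)$ for $e(G[B])$. A \emph{linear forest} is a graph whose components are paths, possibly of length zero. Induced subgraphs of a graph with no $(s,t)$-hole also have no such hole. Moreover, $\bhn(G)\le a$ holds exactly when $G$ has no $(s,t)$-hole for some $s\le t$ with $s+t=a+1$.

Besides Chernoff's inequality and the classical theorems on flows, connectivity and bipartite edge-colouring, we use the following results.
\begin{enumerate}
\item[(F1)] The connectivity of any graph $G$ is at least $\delta(G)-\bhn(G)$ \cite[Lemma 3.1]{MY}.
\item[(F2)] The edges of a graph of maximum degree at most $\Delta$, where $\Delta\ge2$, can be partitioned into at most $\Delta/2+O(\Delta^{3/4}\log^{1/2}\Delta)$ linear forests \cite[Chapter 5]{AS}.
\item[(F3)] Every $N$-vertex graph $R$ has pathwidth $\pw(R)\le e(R)/5.769+O(\log N)$ \cite{KMRR}. Its vertices can be ordered so that, in each initial segment, at most $\pw(R)$ vertices have a neighbour outside the segment \cite{Kinnersley}.
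\end{enumerate}
Only Theorem~\ref{thm:small} uses (F3).

\begin{definition}
A \emph{$k$-barrier} in $G$ is a pair $(A,B)$ of disjoint vertex sets with
\[
\sum_{v\in B}d_{G-A}(v)<2k(|B|-|A|).
\]
Let $g(a,k)$ be the smallest integer $d$ such that no graph with $\bhn(G)\le a$ and $\delta(G)\ge d$ has a $k$-barrier. Define $g(s,t;k)$ likewise for graphs with no $(s,t)$-hole.
\end{definition}

A $2k$-factor has at most $2k|A|$ edges between $A$ and $B$, so a graph with a $k$-barrier has no $2k$-factor. Hence
\begin{equation}\label{eq:grf}
g(a,k)\le r(a,k)\le f(a,k)\qquad\text{and}\qquad g(s,t;k)\le f(s,t;k).
\end{equation}

For a function on a finite set, its value on a subset means the sum over that subset.

\begin{lemma}\label{lem:flow}
Let $U$ be a finite set, and let $b$ and $c$ be nonnegative functions on $U$ and $U\times U$, respectively. Suppose that
\[
c(S\times T)\ge b(S\cap T)-b\bigl(U\setminus(S\cup T)\bigr)\qquad\text{for all }S,T\subseteq U.
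\]
Then there is a function $w$ with $0\le w\le c$ and $\sum_uw(u,v)=\sum_uw(v,u)=b(v)$ for every $v\in U$.
\end{lemma}

\begin{proof}
Take two copies of $U$. Join a source to the first and the second to a sink with capacities $b$, and join the first to the second with capacities $c$. Every cut has capacity $b(U\setminus S)+c(S\times T)+b(U\setminus T)$ for some $S,T$. By hypothesis this is at least $b(U)$, so there is a flow of value $b(U)$.
\end{proof}

To check the hypothesis we use the following inequality, valid in any graph:
\begin{equation}\label{eq:pairs}
\bigl|\{(u,v)\in S\times T:uv\in E\}\bigr|\ge\sum_{v\in S\cap T}|N(v)\cap(S\cup T)|.
\end{equation}
Indeed, a neighbour $u\in S\cup T$ of $v\in S\cap T$ gives the pair $(v,u)$ if $u\in T$, and the pair $(u,v)$ otherwise. These pairs are distinct.

The next lemma turns a linear forest with few components into a Hamilton cycle using few new edges.

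\begin{lemma}\label{lem:close}
Let $1\le x\le y$ be integers. Let $H$ be a graph on $n\ge12y$ vertices with $\delta(H)\ge2x$ and no $(x,y)$-hole. If $L$ is a linear forest on $V(H)$ with $c$ components, then $H\cup L$ has a Hamilton cycle with at most $4c$ edges outside $L$.
\end{lemma}

\begin{proof}
We claim that for every Hamilton path $P=v_1\dots v_n$ of the complete graph on $V(H)$, some Hamilton cycle consists of edges of $P$ and at most four edges of $H$. This suffices: join the components of $L$ into a cycle with $c$ auxiliary edges, and then repeatedly delete an auxiliary edge and apply the claim.

Below, adjacency refers to $H$. We may assume that $v_1$ and $v_n$ are nonadjacent. Let $v_m$ be the $x$th neighbour of $v_1$ along $P$. Since $\delta(H)\ge2x$, there are $x$-sets of indices $I$ and $J$, with $v_i\in N(v_1)$ for $i\in I$ and $v_j\in N(v_n)$ for $j\in J$, such that one of the following holds.
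\begin{enumerate}
\item[(i)] $i\le m\le j$ for all $i\in I$ and $j\in J$. Put
$P_{ij}=(v_{i-1}\dots v_1)(v_i\dots v_j)(v_n\dots v_{j+1})$.
\item[(ii)] $j<m\le i$ for all $i\in I$ and $j\in J$. Put
$P_{ij}=(v_{i+1}\dots v_n)(v_j\dots v_1)(v_i\dots v_{j+1})$.
\end{enumerate}
In both cases $P_{ij}$ is a Hamilton path made of edges of $P$ and two edges of $H$. Its first vertex $p_i$ depends only on $i$, and its last vertex $q_j$ only on $j$. Let $X=\{p_i:i\in I\}$ and $Y=\{q_j:j\in J\}$, so that $|X|=|Y|=x$.

Call a vertex \emph{good} if it lies outside $X\cup Y$ and has neighbours in both $X$ and $Y$. As $H$ has no $(x,y)$-hole, at most $2x+2(y-1)<4y$ vertices are not good. Hence some three consecutive vertices $v_{\ell-1},v_\ell,v_{\ell+1}$ are good. Each edge of $P$ missing from $P_{ij}$ meets $X\cup Y$, so these three vertices form a subpath of every $P_{ij}$. The direction in which $P_{ij}$ traverses them depends only on $i$ in case (ii), and also in case (i) if $\ell\le m$. Otherwise it depends only on $j$.

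Suppose that it depends only on $i$. Choose $i$ with $p_i$ adjacent to $v_\ell$. The predecessor $u$ of $v_\ell$ on $P_{ij}$ is then a good vertex independent of $j$, so we can choose $j$ with $q_j$ adjacent to $u$. Now $P_{ij}-uv_\ell+p_iv_\ell+q_ju$ is the required cycle. In the other case, choose $j$ first and use the successor of $v_\ell$.
\end{proof}

\begin{corollary}\label{cor:order}
Let $s\le t$. A graph $G$ on at least $12(t+2ks)$ vertices with no $(s,t)$-hole and $\delta(G)\ge2s+2k$ has $k$ edge-disjoint Hamilton cycles.
\end{corollary}

\begin{proof}
Deleting fewer than $k$ Hamilton cycles leaves minimum degree at least $2s$. It removes at most $2ks$ edges at any $s$-set, so it creates no $(s,t+2ks)$-hole. Lemma~\ref{lem:close}, with $L$ edgeless, gives another cycle.
\end{proof}

\section{The upper bound}

\subsection{Many cycles}

\begin{lemma}\label{lem:many}
Let $0<\eps<1$, and let $k$ be sufficiently large in terms of $\eps$. Let $G$ have no $(s,t)$-hole, where $s\le t$, and let
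\[
d\ge\max\left\{2k,\ \frac{\eps sk}{\log k},\ \frac{100t}\eps\right\}.
\]
Suppose that $\delta(G)\ge(1+\eps)d$, and that no induced subgraph of $G$ with minimum degree at least $d$ has a $k$-barrier. Then $G$ has $k$ edge-disjoint Hamilton cycles.
\end{lemma}

\begin{proof}
Implicit constants may depend on $\eps$. Since $\delta(G)\ge2k+2s$, Corollary~\ref{cor:order} lets us assume that the order $n$ of $G$ satisfies $n<12(t+2ks)=O(d\log k)$. Put $m=\ceil{k^{0.9}}$.

We first show that $G$ has no $(k+m)$-barrier. Suppose that $(A,B)$ is one. Some $v\in B$ has $d_{G-A}(v)<2k+2m$, so $|A|>\eps d-2m\ge\eps d/2$. Choose $A_0\subseteq A$ of size $\ceil{\eps d/2}$. Then $\delta(G-A_0)\ge d$, so $(A\setminus A_0,B)$ is not a $k$-barrier in $G-A_0$. Thus
\[
2k(|B|-|A|+|A_0|)\le\sum_{v\in B}d_{G-A}(v)<2(k+m)(|B|-|A|).
\]
This gives $\eps kd/2<mn=O(k^{0.9}d\log k)$, a contradiction.

By \eqref{eq:pairs}, Lemma~\ref{lem:flow} now applies with $b\equiv2(k+m)$ and with $c$ the adjacency matrix of $G$. Give each edge $uv$ the weight $\frac12(w(u,v)+w(v,u))\in[0,1]$. The weights at each vertex sum to $2(k+m)$. Form a random spanning subgraph $F$ by including each edge independently, with probability $k/(k+m)$ times its weight. Every degree in $F$ has mean $2k$ and variance at most $2k$. By Markov's inequality, with probability at least $1/2$,
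\begin{equation}\label{eq:deg}
\sum_v|d_F(v)-2k|\le3n\sqrt k.
\end{equation}

Put $x=\floor{\eps d/12}\ge8t$, and let $X,Y$ be disjoint $x$-sets. Every $s$-subset of $X$ has more than $x-t$ neighbours in $Y$. So the number of edges of $G$ between $X$ and $Y$ is at least
\[
\floor{x/s}(x-t)\ge\frac{x^2}{4s}=\Omega\!\left(\frac{nk}{\log^2k}\right).
\]
Each lies outside $F$ with probability at least $m/(k+m)\ge k^{-0.1}/2$. By Chernoff's inequality, at least $nk^{0.8}$ of them lie outside $F$, except with probability at most $\exp(-nk^{0.8}/4)$. There are at most $3^n$ pairs $(X,Y)$. We can therefore fix $F$ satisfying \eqref{eq:deg} such that
\begin{equation}\label{eq:reserve}
\text{any two disjoint $x$-sets are joined by at least $nk^{0.8}$ edges of $G$ outside $F$.}
\end{equation}

By \eqref{eq:deg}, $F$ has a subgraph with maximum degree at most $2k$ and at least $kn-5n\sqrt k$ edges. By (F2), this subgraph splits into $k+O(k^{0.76})$ spanning linear forests. The $k$ largest, say $L_1,\dots,L_k$, have $kn-O(nk^{0.76})$ edges in total. If $L_i$ has $c_i$ components, then $\sum_ic_i=O(nk^{0.76})$, and so $4\sum_ic_i<nk^{0.8}$.

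We now replace $L_1,\dots,L_k$ in turn by Hamilton cycles $C_1,\dots,C_k$. Throughout, the $k$ graphs remain edge-disjoint, and $C_i$ has at most $4c_i$ edges outside $L_i$. At step $i$, obtain $H$ from $G$ by deleting the edges of $C_1,\dots,C_{i-1},L_{i+1},\dots,L_k$. Then $L_i\subseteq H$ and $\delta(H)\ge\eps d\ge2x$. Fewer than $nk^{0.8}$ edges outside $F$ have been deleted, so $H$ has no $(x,x)$-hole by \eqref{eq:reserve}. As $n>d\ge12x$, Lemma~\ref{lem:close} provides $C_i$.
\end{proof}

\subsection{Boundedly many cycles}

For bounded $k$, the forests supplied by (F2) may have linearly many components. We instead use a flow in which only the edges that go forward in a fixed vertex order can carry substantial weight. This lets us exclude short cycles. The prescribed matchings in the next lemma will hold the absorbers.

\begin{lemma}\label{lem:forests}
Let $k\ge1$ and $\eps,\eta>0$, and let $n$ be sufficiently large. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\beta_k(G)+\eps n$. Let $Q\subseteq V(G)$ satisfy $|Q|\le\eps n/4$, and let $M_1,\dots,M_k$ be edge-disjoint perfect matchings of $G[Q]$. Then $G$ has edge-disjoint spanning linear forests $L_1,\dots,L_k$ such that each $L_i$ contains $M_i$ and has at most $\eta n$ components.
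\end{lemma}

\begin{proof}
Choose an integer $D\ge2$ so large that $\xi=9\sqrt{k/D}$ satisfies $2\xi+1/D\le\eta$. Implicit constants may depend on $k$, $\eps$ and $D$. Put $U=V(G)\setminus Q$ and $\theta=2k/(\eps n)$, and fix a linear order on $U$.

\medskip\noindent\emph{Step 1: a flow on $U$.}
For $q\in Q$ let $N_q=N(q)\cap U$, so that $|N_q|\ge3\eps n/4$ and $k/|N_q|\le\theta$. For $v\in U$ put
\[
b(v)=k-\sum_{q:\,v\in N_q}\frac k{2|N_q|}.
\]
Then $5k/6\le b(v)\le k$ and $\sum_{v\in U}(k-b(v))=k|Q|/2$. For each edge $uv$ of $G[U]$ with $u<v$, let $c(u,v)=1+\theta$ and $c(v,u)=\theta$. Let $c$ vanish elsewhere.

We check the hypothesis of Lemma~\ref{lem:flow}. Given $S,T\subseteq U$, write $B=S\cap T$ and $A=U\setminus(S\cup T)$. If $|A|\ge\beta_k(G)+|Q|/2$, then
\[
c(S\times T)\ge e(B)\ge k(|B|-\beta_k(G))\ge k(|B|-|A|+|Q|/2)\ge b(B)-b(A).
\]
Otherwise every vertex has at least $\delta(G)-|A|-|Q|\ge\eps n/2$ neighbours in $S\cup T$, and \eqref{eq:pairs} gives $c(S\times T)\ge\theta|B|\eps n/2=k|B|\ge b(B)$. So the lemma provides a function $w$.

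Replace each pair $(u,v)$ by two parallel arcs from $u$ to $v$: a \emph{light} arc of weight $\min\{w(u,v),\theta\}$, and a \emph{heavy} arc with the remaining weight. Discard arcs of weight zero. All weights are at most $1$, and all heavy arcs go forward in the order.

\medskip\noindent\emph{Step 2: arcs at $Q$.}
Independently declare each $q\in Q$ a \emph{source} or a \emph{sink}, with equal probability. For each $v\in N_q$ add a light arc of weight $k/|N_q|$, directed from $q$ to $v$ if $q$ is a source and from $v$ to $q$ otherwise.

Give each vertex of $U$ an \emph{in-slot} and an \emph{out-slot}. Give each source only an out-slot, and each sink only an in-slot. The arcs form a bipartite multigraph on these $2n-|Q|$ slots. The \emph{load} of a slot is the total weight of its arcs, and the \emph{error} is the sum of $|\text{load}-k|$ over all slots. Slots of $Q$ have load exactly $k$. The load of a slot of $U$ is at most $2k$, and has mean $k$ and variance at most $n\theta^2=O(1/n)$. Hence we can fix the sources and sinks so that the error is $O(\sqrt n)$.

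\medskip\noindent\emph{Step 3: sparsifying.}
Keep each arc independently. If its weight is $\omega$, keep it with probability $\min\{1,D\omega\}$ and give it the new weight $\max\{\omega,1/D\}\le1$. The new load of a slot has the old load as its mean and has variance at most $2k/D$. So the expected error is at most $2n\sqrt{2k/D}+O(\sqrt n)$.

Let $J$ be the undirected multigraph on $V(G)$ formed by the kept arcs and $M_1\cup\dots\cup M_k$. Each vertex has expected degree at most $4kD+k\le5kD$ in $J$. Any two vertices are joined by at most $2D\theta$ kept light arcs in expectation. Thus, for $2\le j\le D$, the expected number of cycles of length $j$ in $J$ that contain a light arc is at most
\[
n(5kD)^{j-1}\cdot2D\theta=O(1).
\]
By Markov's inequality, we can fix an outcome in which the error and the total number of these cycles are each at most three times their expectation. Delete a light arc from each such cycle. Since $6\sqrt2<9$, the error is now at most $\xi n$. No edge of $G$ carries two arcs any more, because one of them would be light and they would form a cycle of length two.

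\medskip\noindent\emph{Step 4: rounding and colouring.}
Decrease the weights, by at most $\xi n$ in total, until every load is at most $k$. The total weight is still at least $k(n-|Q|/2)-2\xi n$. By the integrality of flows, there is a set of at least this many arcs that meets each slot at most $k$ times. By K\H{o}nig's edge-colouring theorem, this set splits into $k$ classes $F_1,\dots,F_k$, each meeting every slot at most once.

The graphs $F_i\cup M_i$ are edge-disjoint subgraphs of $G$ of maximum degree at most two. They have at least $kn-2\xi n$ edges in total and at most $n$ each, so each has at least $n-2\xi n$ edges. Every cycle of $F_i\cup M_i$ contains a light arc. Indeed, a cycle through $q\in Q$ uses an arc at $q$, while a cycle inside $U$ is a directed cycle and so uses a backward arc. By Step 3, all these cycles have length greater than $D$. Deleting a light arc from each gives a spanning linear forest $L_i\supseteq M_i$ with at most $2\xi n+n/D\le\eta n$ components.
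\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Note that $\eps<1$. Put $\ell=\ceil{2/\eps}$, $\gamma=\eps/(80k)$ and $\sigma=\gamma^\ell\eps/6$. Call a path \emph{short} if it has between $1$ and $\ell$ inner vertices. By Menger's theorem, any two vertices are joined by at least $\eps n$ internally disjoint paths, and at least $\eps n/3$ of these are short. Select each vertex independently with probability $\gamma$. Chernoff's inequality yields a set $Z$ with $|Z|\le2\gamma n$ such that any two vertices are joined by at least $\sigma n$ internally disjoint short paths with all inner vertices in $Z$.

We next choose pairwise disjoint sets $Q_u\subseteq V(G)\setminus Z$ of size $4k-2$, one for each $u\in Z$. Together with $Z$ they will occupy at most $8k\gamma n=\eps n/10$ vertices. When $u$ is treated, let $W$ be the set of vertices not yet occupied. Then $|N(u)\cap W|\ge\alpha(G)+0.9\eps n$, so $N(u)\cap W$ contains a matching of size $m=\ceil{8k/\eps^2}$. For each edge $xy$ of this matching, the set $(N(x)\cap W)\times(N(y)\cap W)$ has at least $\eps^2n^2/4$ elements. The sizes of these $m$ sets sum to at least $2kn^2$, so at least $kn^2/m$ pairs lie in at least $k$ of them. Hence some $k$ of the sets share $\Omega(n^2)$ pairs. Let the corresponding edges be $x_1y_1,\dots,x_ky_k$.

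The vertices $x_1,\dots,x_k$ have $\Omega(n)$ common neighbours in $W$, and so do $y_1,\dots,y_k$. Choose common neighbours $x'_1,\dots,x'_{k-1}$ of the former and $y'_1,\dots,y'_{k-1}$ of the latter, with all $4k-2$ vertices distinct. These vertices form $Q_u$. With indices modulo $k$, the sets
\[
M_i^u=\{x_iy_i\}\cup\{x_{i+j}x'_j,\ y_{i+j}y'_j:1\le j\le k-1\}\qquad(1\le i\le k)
\]
are edge-disjoint perfect matchings of $G[Q_u]$. Each contains an edge $x_iy_i$ inside $N(u)$.

Let $Q=\bigcup_uQ_u$ and $M_i=\bigcup_uM_i^u$. Since $\beta_k(G-Z)\le\beta_k(G)$, Lemma~\ref{lem:forests} applies to $G-Z$ with $0.9\eps$ in place of $\eps$ and with $\eta=\sigma/(2k\ell)$. Let $L_1,\dots,L_k$ be the resulting forests.

For each $i$, arrange the components of $L_i$ cyclically and join consecutive ones by short paths through $Z$. We choose these connecting paths greedily so that, over all $i$, no vertex of $Z$ is used twice. We also require that a connecting path with an end in $Q_u$ avoids $u$. This is possible, since at each step at most $k\ell\eta n+2<\sigma n$ vertices of $Z$ are forbidden. We obtain edge-disjoint cycles $C_i\supseteq L_i$, none of which uses an edge between a vertex $u\in Z$ and $Q_u$.

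Finally, for each $u\in Z$ missed by $C_i$, replace the edge $x_iy_i$ of $M_i^u$ by the path $x_iuy_i$. The new edges were unused, and are distinct for distinct pairs $(u,i)$. The result is $k$ edge-disjoint Hamilton cycles.
\end{proof}

\begin{corollary}\label{cor:bounded}
For fixed $k\ge2$ and $\eps>0$, and all sufficiently large $a$, we have $f(a,k)\le\ceil{(1+\eps)z(a,k)}$.
\end{corollary}

\begin{proof}
Write $z=z(a,k)$. The edgeless graph on $a$ vertices shows that $z\ge a$. Let $G$ have $n$ vertices, $\bhn(G)\le a$ and $\delta(G)\ge(1+\eps)z$. Choose $s\le t$ with $s+t=a+1$ such that $G$ has no $(s,t)$-hole. Since $\delta(G)\ge a+1+2k\ge2s+2k$, Corollary~\ref{cor:order} lets us assume that $n\le36ka$. By the definition of $z$ we have $\beta_k(G)\le z$, so $\delta(G)\ge\beta_k(G)+\eps a$. By (F1), the connectivity of $G$ is at least $\eps a$. As $n>a$, Theorem~\ref{thm:dense} applies with $\eps/(36k)$ in place of $\eps$.
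\end{proof}

\section{The lower bound}

We now construct graphs with barriers, estimate $g$ from both sides, and deduce the main results.

\begin{lemma}\label{lem:join}
If $R$ is an $N$-vertex graph with no $(s,t)$-hole and $e(R)<kN$, then
\[
g(s,t;k)\ge N-\frac{e(R)}k+\delta(R).
\]
Moreover, $g(s,t;k)\ge2k$ and
\begin{equation}\label{eq:zg}
\max\{z(a,k),2k\}\le g(a,k)\le z(a,k)+2k+1.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\ceil{N-e(R)/k}-1\ge0$, and join $R$ completely to a clique $A$ of size $m$. The resulting graph has no $(s,t)$-hole and has minimum degree at least $m+\delta(R)$. Since $e(R)<k(N-m)$, the pair $(A,V(R))$ is a $k$-barrier. This proves the first inequality. Taking $R=K_{2k}$ gives $g(s,t;k)\ge2k$, and the lower bound in \eqref{eq:zg} follows.

Conversely, let $(A,B)$ be a $k$-barrier in a graph $G$ with $\bhn(G)\le a$. Then $|A|<|B|-e(B)/k\le z(a,k)$, and some $v\in B$ has $d_{G-A}(v)<2k$. Hence $\delta(G)<z(a,k)+2k$.
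\end{proof}

With $p=1-e^{-\lambda}$ we have
\begin{equation}\label{eq:h}
kh(\lambda)=\frac{k(1+p)^2}{2p}=\max_{N\in\mathbb R}\left((1+p)N-\frac{pN^2}{2k}\right),
\end{equation}
and the maximum is attained at $N=k(1+p)/p$. The function $h$ is decreasing, and $h(\lambda)\ge1/(2p)\ge1/(2\lambda)$. Since $1-e^{-\lambda}$ is increasing and concave, we also have
\begin{equation}\label{eq:scale}
h(c\lambda)\ge h(\lambda)/c\qquad\text{for }c\ge1.
\end{equation}

\begin{lemma}\label{lem:g}
Let $1\le s\le t$, and put $\Lambda=sk/t$, $\lambda=(\log\Lambda)/s$ and $\mu=(1/s+1/t)\log\Lambda$. As $\Lambda\to\infty$,
\[
(1-o(1))\,kh(\mu)\le g(s,t;k)\le(1+o(1))\,kh(\lambda).
\]
\end{lemma}

\begin{proof}
Note that $k\ge\Lambda\to\infty$. For the lower bound, fix $\eps>0$ and put
\[
p=1-e^{-(1+\eps)\mu},\qquad N=\ceil{k(1+p)/p}.
\]
Then $pN\le2k+1$. Also $1/p\le1+1/\mu\le2s$, so $N\le3k/p\le6\Lambda t$. Using $(t/s)^s\le e^t$, the expected number of $(s,t)$-holes in $G(N,p)$ is at most
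\[
\left(\frac{eN}s\right)^s\left(\frac{eN}t\right)^t\Lambda^{-(1+\eps)(s+t)}\le\bigl(6e^2\Lambda^{-\eps}\bigr)^{s+t}=o(1).
\]
The expected value of $\sum_v|d(v)-pN|$ is $O(N\sqrt k)$. So some outcome has no $(s,t)$-hole and satisfies $\sum_v|d(v)-pN|=O(N\sqrt k)$. Add edges at vertices of degree less than $\floor{pN}$ until there are none. This gives a graph $R$ with no $(s,t)$-hole, with $\delta(R)\ge pN-1$, and with $e(R)\le pN^2/2+O(N\sqrt k)$.

We have $g(s,t;k)\ge N-e(R)/k+pN-1$. This follows from the first inequality of Lemma~\ref{lem:join} if $e(R)<kN$, and from $g(s,t;k)\ge2k$ otherwise. By \eqref{eq:h} and $N\le3k/p$,
\[
g(s,t;k)\ge(1+p)N-\frac{pN^2}{2k}-O\!\left(\frac N{\sqrt k}\right)\ge\bigl(1-O(k^{-1/2})\bigr)\,kh\bigl((1+\eps)\mu\bigr).
\]
Since $\eps$ is arbitrary, \eqref{eq:scale} gives the lower bound.

For the upper bound, put $p=1-e^{-\lambda}$. Let $G$ have no $(s,t)$-hole, let $\delta(G)\ge kh(\lambda)$, and suppose that $(A,B)$ is a $k$-barrier. Let $N=|B|$, and let $\rho$ be the average of $d_{G-A}(v)$ over $v\in B$. Then $\rho<2k$ and $|A|<N(1-\rho/(2k))$, so
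\begin{equation}\label{eq:delta}
\delta(G)\le|A|+\rho<2k+(N-2k)\left(1-\frac\rho{2k}\right).
\end{equation}
Since $\delta(G)\ge2k$, this forces $N>2k$, and then $N>\delta(G)\ge kh(\lambda)$. Consequently $pN\ge k/2$ and $N/t\ge\Lambda/(2\log\Lambda)$. In particular, $s=o(N)$ and $\log(N/t)\ge(1-o(1))\log\Lambda$.

We now use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. A uniformly random $s$-subset of $B$ misses the closed neighbourhood of $v\in B$ with probability at least
\[
\left(1-\frac{d_{G-A}(v)+1}{N-s}\right)_+^s,
\]
where $x_+=\max\{x,0\}$. No $s$-set misses $t$ closed neighbourhoods. By convexity, $N\bigl(1-\frac{\rho+1}{N-s}\bigr)_+^s<t$, and therefore
\[
\rho+1\ge(N-s)\bigl(1-(t/N)^{1/s}\bigr)\ge(1-o(1))pN.
\]
As $pN\to\infty$, we get $\rho\ge p'N$ for some $p'=(1-o(1))p$. Substituting in \eqref{eq:delta} gives
\[
\delta(G)<(1+p')N-\frac{p'N^2}{2k}\le\frac{k(1+p')^2}{2p'}=(1+o(1))\,kh(\lambda).\qedhere
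\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The lower bound follows from \eqref{eq:grf} and Lemma~\ref{lem:g}. For the upper bound, fix $0<\eps\le1/5$ and put $d=g(s,t;k)\ge2k$. Since $\mu\le2\lambda$, Lemma~\ref{lem:g} shows that for large $\Lambda$,
\[
d\ge\frac{sk}{5\log\Lambda}\ge\max\left\{\frac{\eps sk}{\log k},\frac{100t}\eps\right\}.
\]
Thus Lemma~\ref{lem:many} gives $f(s,t;k)\le\ceil{(1+\eps)d}$, and we apply the upper bound of Lemma~\ref{lem:g}. The last assertion follows from \eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $s=\floor{(a+1)/2}$ and $t=a+1-s$. Then $k/2\le sk/t\le k$ and $1/s+1/t\le4/a$. Since $g(a,k)\ge g(s,t;k)$, Lemma~\ref{lem:g} gives
\begin{equation}\label{eq:glower}
f(a,k)\ge g(a,k)\ge(1-o(1))\,kh\!\left(\frac{4\log k}a\right)\ge\frac{ak}{9\log k}
\end{equation}
for large $k$. On the other hand, a graph with $\bhn(G)\le a$ has no $(s,a)$-hole, and $sk/a\ge k/2$. By Theorem~\ref{thm:profile},
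\[
f(a,k)\le f(s,a;k)\le(1+o(1))\,kh\!\left(\frac{2\log(k/2)}{a+1}\right)=(1+o(1))\,kh\!\left(\frac{2\log k}a\right).
\]
The last step follows from \eqref{eq:scale} if $a\ge\sqrt{\log k}$; otherwise both values of $h$ tend to $2$. The special cases hold because $h$ decreases strictly to $2$ and $h(\lambda)\sim1/(2\lambda)$ as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\eps\le1/9$ and put $d=g(a,k)$. By \eqref{eq:zg} and \eqref{eq:glower}, there is $k_0=k_0(\eps)$ such that for all $k\ge k_0$, Lemma~\ref{lem:many} applies to every graph with $\bhn(G)\le a$ and $\delta(G)\ge(1+\eps)d$. Hence $f(a,k)\le\ceil{(1+\eps)d}$ for $k\ge k_0$ and all $a$. For $k<k_0$ and large $a$, the same inequality follows from Corollary~\ref{cor:bounded} and \eqref{eq:zg}. Since $d\ge\max\{a,2k\}$, we conclude from \eqref{eq:grf} that $f(a,k)$, $r(a,k)$ and $g(a,k)$ are asymptotically equal as $a+k\to\infty$.

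If $a/\log k\to\infty$, then $k=o(d)$. This follows from \eqref{eq:glower} for large $k$, and from $d\ge a$ for bounded $k$. So $d=(1+o(1))z(a,k)$ by \eqref{eq:zg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $k\le5$. By Theorem~\ref{thm:main} and $z(a,k)\ge a$, it suffices to show that $z(a,k)\le a+O(\log a)$. Let $R$ have $N\ge a$ vertices and $\bhn(R)\le a$. Order its vertices as in (F3). For each $s<N$, at least $N-s-\pw(R)$ of the first $N-s$ vertices have no neighbour among the last $s$. If $N-\pw(R)\ge a+1$, this gives an $(s,t)$-hole whenever $s+t=a+1$, which is impossible. Thus $\pw(R)\ge N-a$, and (F3) yields $e(R)/5\ge1.15(N-a)-O(\log N)$. Therefore
\[
N-\frac{e(R)}k\le a-0.15(N-a)+O(\log N)\le a+O(\log a).
\]

Now let $k\ge14$. Put $N=\ceil{3a/2}$, $s=\floor{(a+1)/2}$ and $t=a+1-s$. Form $R$ on $N$ vertices by choosing $\ceil{4.4N}$ edges independently and uniformly, ignoring repetitions. Each choice joins two given disjoint sets of sizes $s$ and $t$ with probability $2/9+o(1)$. The expected number of $(s,t)$-holes is at most $3^N(7/9+o(1))^{4.4N}$, which tends to zero because $4.4\log(9/7)>1.105>\log3$. Hence some outcome has $\bhn(R)\le a$, and
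\[
f(a,k)\ge z(a,k)\ge N-\frac{\ceil{4.4N}}{14}\ge\frac{36}{35}a-1\ge1.02a.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} turns the question of the best constant into a Zarankiewicz problem. Suppose that $k\to\infty$ and $a/\log k\to\infty$, and let $N=\Theta(ak/\log k)$. Write the minimum number of edges in an $N$-vertex graph $R$ with $\bhn(R)\le a$ as $cN^2(\log k)/a$. The K\H{o}v\'ari--S\'os--Tur\'an argument gives $c\ge1-o(1)$, and random graphs give $c\le2+o(1)$. If $c$ has a limit $c_0$ in this range, then maximising $N-c_0N^2(\log k)/(ak)$ shows that
\[
f(a,k)\sim\frac1{4c_0}\cdot\frac{ak}{\log k}.
\]
Conversely, lowering the constant $1/4$ would improve the K\H{o}v\'ari--S\'os--Tur\'an bound on $c$ by a constant factor, and raising $1/8$ would give graphs that beat the random construction by a constant factor. As far as we know, the same factor of two is open for balanced holes in sparse bipartite graphs \cite{ASSW,Chakraborti}.

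Two further questions remain. The first is whether $f(a,k)=a$ holds exactly for $k\le5$ and large $a$. The second is to find the largest $k$ with $f(a,k)\sim a$, which by Theorem~\ref{thm:small} lies between $5$ and $13$.

\end{document}
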